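\documentclass{scrartcl}
\usepackage[left=2.3cm,right=2.3cm,top=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bH}{\mathbb H}
\newcommand{\bK}{\mathbb K}
\newcommand{\bT}{\mathbb T}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\HM}{HM}
\newcommand{\dl}{\;{:}{-}\;}
\newcommand{\con}[1]{\langle #1\rangle}

\title{A Short Proof of the Characterization of Almost Symmetric
Linear Arc Monadic Datalog}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

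\begin{abstract}
Meyer and Starke proved that $n$-almost symmetric linear arc monadic Datalog
solves the constraint satisfaction problem of a finite structure exactly when
the structure has a primitive positive construction in the transitive
tournament on $n+2$ vertices, and they gave nine further equivalent conditions.
We give a simpler proof of the whole theorem. The unfoldings of a caterpillar
are governed by connectivity in one undirected graph, which lets us choose the
fixed vertebrae greedily. The primitive positive construction is read off
directly from the Datalog program.
\end{abstract}

\section{Introduction}

The power of a Datalog fragment to solve constraint satisfaction problems
(CSPs) can often be described by obstructions, by polymorphisms, and by
primitive positive (pp-)constructions. Carvalho, Dalmau, and
Krokhin~\cite{CDK} matched linear arc monadic (lam) Datalog with caterpillar
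obstructions and lattice polymorphisms. Bodirsky and Starke~\cite{BS} settled
its symmetric fragment. Meyer and Starke~\cite{MS} then allowed $n$
irreversible steps in a derivation. Their main theorem ties the resulting
fragment, s$_n$lam Datalog, to the transitive tournament $\bT_{n+2}$ through a
list of eleven equivalent conditions. Theirs is the only earlier proof for
general $n$ that we know of.

In this article we prove the equivalence of all eleven conditions by a shorter
route. There are two main changes.
\begin{itemize}
\item To pass from foldings to unfoldings, \cite[Section~5]{MS} uses an
induction on tuples of integers, a recursive construction of common
unfoldings, and an induction over all sets of vertebrae. We use a connectivity
relation that does not change under unfolding, followed by two extremal choices
(Lemmata~\ref{lem:saturate} and~\ref{lem:cut}).
\item To pass from Datalog to $\bT_{n+2}$, \cite[Sections~8 and~9]{MS}
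transfers derivations to unfolded caterpillars and then extracts
Hagemann-Mitschke chains from indicator structures. We write down a pp-power of
$\bT_{n+2}$ with one coordinate for each predicate of the program
(Lemma~\ref{lem:pp}).
\end{itemize}
As we never turn a derivation into a caterpillar, we also do without the normal
form for programs in~\cite[Section~6]{MS}. We quote two general results,
Theorems~\ref{thm:BOP} and~\ref{thm:CDK}, both of which~\cite{MS} quotes as
well. Everything else is proved here, and borrowed arguments are credited where
they occur.

\section{Preliminaries}

Throughout, $n\geq0$ is an integer and $[i,j]$ stands for $\{i,\dots,j\}$.

\subsection{Structures and Primitive Positive Constructions}

Structures are finite and nonempty, and have a finite signature of relation
symbols of positive arity. A structure is \emph{injective} if no tuple in its
relations repeats an entry. By $\bA\to\bB$ we mean that $\bA$ has a
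homomorphism to $\bB$, and $\Csp(\bB)$ is the class of all such $\bA$. A
\emph{pp-formula} is an existentially quantified conjunction of atoms, where
equality and falsity count as atoms. A \emph{pp-power} of $\bA$ is a structure
on some $A^d$ whose $k$-ary relations, viewed as $dk$-ary relations on $A$, are
pp-definable in $\bA$. We say that $\bA$ \emph{pp-constructs} $\bB$ if $\bB$ is
homomorphically equivalent to a pp-power of $\bA$.

\subsection{Minions and Minor Conditions}

The clone $\Pol(\bB)$ consists of the \emph{polymorphisms} of $\bB$, that is,
the homomorphisms $\bB^k\to\bB$. They preserve all pp-definable relations. A
\emph{minor} of a function arises by permuting or identifying variables and
adding dummy ones. A \emph{minion} is a set of functions $A^k\to B$, $k\ge1$,
closed under minors, and a \emph{minion homomorphism} is a map that respects
arities and minors. A \emph{minor condition} is a finite set of identities with
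exactly one function symbol on each side. Minion homomorphisms preserve minor
conditions. The \emph{quasi Hagemann-Mitschke condition} $\HM(n)$ is
\[
p_0(x)\approx p_1(x,y,y),\qquad
p_i(x,x,y)\approx p_{i+1}(x,y,y)\quad(1\le i<n),\qquad
p_n(x,x,y)\approx p_{n+1}(y),
\]
which for $n=0$ is read as $p_0(x)\approx p_1(y)$.

\begin{theorem}[\cite{BOP}; Theorem~4.12 in~\cite{BBKO}]\label{thm:BOP}
For structures $\bA$ and $\bB$ the following are equivalent: $\bA$
pp-constructs $\bB$; $\Pol(\bA)$ has a minion homomorphism to $\Pol(\bB)$;
$\Pol(\bB)$ satisfies all minor conditions that $\Pol(\bA)$ satisfies.
\end{theorem}

\subsection{Caterpillars}

A \emph{caterpillar} is built on distinct \emph{joints} $a_0,\dots,a_m$. Any
two consecutive joints lie in one common tuple, a \emph{vertebra}. Each joint
may lie in further tuples, its \emph{hairs}, and $a_0$ and $a_m$ must have a
hair. All tuples are injective, and their remaining entries are new elements.
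(In~\cite{MS} an isolated point is a caterpillar too. It has no vertebrae and
maps to every structure, so we may ignore it.)

Following Erd\H{o}s, Tardif, and Tardos~\cite{ETT}, we write caterpillars as
words. A \emph{letter} is a triple $x=(R,i,j)$, where $i$ and $j$ are positions
of the relation symbol $R$. It is a \emph{hair} if $i=j$ and a \emph{vertebra}
otherwise. Put $x^{-1}=(R,j,i)$ and
$(x_1\cdots x_m)^{-1}=x_m^{-1}\cdots x_1^{-1}$. A word $w$ describes a
structure $\bC_w$: take a new injective $R$-tuple for each letter $(R,i,j)$,
call its $i$-th entry the entrance and its $j$-th entry the exit, and glue each
exit to the next entrance. Listing the hairs of $a_0$, the first vertebra, the
hairs of $a_1$, and so on, we see that the caterpillars are exactly the $\bC_w$
for which $w$ begins and ends with a hair. We call these words caterpillars as
well.

\begin{definition}
An \emph{unfolding step} turns a word $pqs$, where $q$ begins and ends with a
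vertebra, into $p\,qq^{-1}q\,s$. The step \emph{fixes} the vertebrae in $p$ and
$s$. An \emph{unfolding} is the result of zero or more steps, and it fixes the
vertebrae that all of these steps fix.
\end{definition}

If $q$ leads from the joint $a_i$ to the joint $a_j$, then the step is
precisely the $(a_i,a_j)$-unfolding of~\cite{MS}: the part between the two
joints is tripled, and the two new turning points get no hairs. The unfoldings
of $u_0x_1u_1\cdots x_ru_r$ that fix the displayed vertebrae $x_1,\dots,x_r$
are obtained by unfolding each $u_k$ separately.

\subsection{Datalog Fragments}

A \emph{Datalog program} is a finite set of rules
$\phi_0\dl\phi_1\wedge\dots\wedge\phi_m$ with atoms $\phi_i$. The symbols of
the input signature (\emph{EDBs}) occur only in bodies. The other symbols are
the \emph{IDBs}. Among them is the nullary \emph{goal} $G$, which we may assume
to occur only in heads. The facts \emph{derived} on $\bA$ form the least
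interpretation of the IDBs that makes all rules true in $\bA$. The program
\emph{solves} $\Csp(\bB)$ if it derives $G$ on exactly those $\bA$ with
$\bA\not\to\bB$.

In a \emph{lam program} all IDBs have arity at most one, and each body has at
most one IDB atom and at most one EDB atom. The \emph{reverse} of a rule
exchanges its head with the IDB atom in its body. A lam program is
\emph{$n$-almost symmetric}, or an \emph{s$_n$lam program}, if the IDBs other
than $G$ carry a quasi-order such that
\begin{itemize}
\item strict chains have at most $n+1$ members, and
\item if a rule has the IDB $P$ in its body and $Q\neq G$ in its head, then
either $Q<P$, or $P$ and $Q$ are equivalent and the reverse of the rule is in
the program.
\end{itemize}

The \emph{canonical s$_n$lam program for $\bB$} has a unary IDB $X^c$ for each
$X\subseteq B$ and $c\in[0,n]$. Call a rule \emph{valid} if it is true in $\bB$
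when each $X^c$ is read as $X$ and $G$ as false. The program consists of the
valid lam rules of the following kinds, with the number of variables bounded by
the largest arity in $\bB$:
\begin{itemize}
\item rules with head $G$ or without an IDB in the body,
\item rules leading from some $X^{c+1}$ to some $Y^c$, and
\item rules leading from some $X^c$ to some $Y^c$ whose reverse is valid too.
\end{itemize}
Ordering the IDBs by $c$ shows that it is an s$_n$lam program.

\subsection{Dualities}

An \emph{obstruction set} for $\bB$ is a class $\mathcal F$ such that
$\bA\not\to\bB$ holds exactly if some member of $\mathcal F$ maps to $\bA$. If
there is one that consists of caterpillars, then $\bB$ has \emph{caterpillar
duality}. Let $f$ be an operation whose arguments come in $\ell$ blocks of
length $k$, and let $S_i$ be the set of entries of the $i$-th block. Then $f$
is \emph{$k$-absorptive} if its value depends only on $\{S_1,\dots,S_\ell\}$
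and does not change when some $S_i$ is replaced by an $S_j\subseteq S_i$.

\begin{theorem}[Theorem~16 in~\cite{CDK}]\label{thm:CDK}
For a structure $\bB$ the following are equivalent: $\bB$ has caterpillar
duality; $\bB$ has a $k$-absorptive polymorphism of arity $\ell k$ for all
$k,\ell\ge1$; $\bB$ is homomorphically equivalent to a structure that has the
operations of a (distributive) lattice as polymorphisms.
\end{theorem}

\subsection{Transitive Tournaments}

The digraph $\bT_{n+2}$ has the vertex set $T=[0,n+1]$ and the edge relation
$<$. Its only endomorphism is the identity, and $\min$ and $\max$ are
polymorphisms. A \emph{basic condition} on variables $\xi,\eta$ is one of
\[
\xi=c\quad(c\in T),\qquad \xi=\eta,\qquad \xi+c\le\eta\quad(c\in[1,n+1]).
\]
These are pp-definable in $\bT_{n+2}$. The first says that $\xi$ is vertex
number $c$ of a directed path with $n+1$ edges, counting from $0$, and the last
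says that a directed path with $c$ edges leads from $\xi$ to $\eta$.

\section{Caterpillars and Elevators}

We recall the notions from~\cite{MS} that occur in the theorem. A class
$\mathcal F$ is \emph{closed under $n$-fixed unfoldings} if each caterpillar in
$\mathcal F$ has a set of at most $n$ vertebrae such that all unfoldings fixing
them lie in $\mathcal F$. A structure has \emph{$n$-fixed unfolded caterpillar
duality} if it has an obstruction set of caterpillars with this closure
property.

Let $N\ge1$ and let $w=p_0q_1p_1\cdots q_Np_N$ be a caterpillar in which every
$q_k$ begins and ends with a vertebra. Let $w_k$ arise from $w$ by replacing
$q_k$ with $q_kq_k^{-1}q_k$. Then $w$ is an \emph{$N$-folding} of
$w_1,\dots,w_N$. A class is \emph{closed under $N$-foldings} if it contains $w$
whenever it contains $w_1,\dots,w_N$.

Let $e_0$ and $e_{N+1}$ have arity $N$, and let $e_1,\dots,e_N$ have arity
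$N+2$. We abbreviate $e_k(x_1,\dots,x_{k-1},a,b,c,x_{k+1},\dots,x_N)$ to
$e_k(\bar x\mid a,b,c)$. These operations form an \emph{elevator chain of
length $N$} if
\begin{gather*}
e_0(\bar x)\approx e_1(\bar x\mid x_1,z,z),\qquad
e_N(\bar x\mid y,y,x_N)\approx e_{N+1}(\bar x),\\
e_k(\bar x\mid y,y,x_k)\approx e_{k+1}(\bar x\mid x_{k+1},z,z)
\qquad(1\le k<N).
\end{gather*}
Neither $y$ nor $z$ occurs on both sides of an identity, so none of these terms
depends on $y$ or $z$. Putting $y=z=x_k$ shows that the two terms with $e_k$
agree. Hence the identities say exactly that $e_0$ and $e_{N+1}$ are one
operation $e$ with
\begin{equation}\label{eq:ele}
e_k(\bar x\mid x_k,z,z)\approx e(\bar x)\approx e_k(\bar x\mid y,y,x_k)
\qquad\text{for all }k\in[1,N].
\end{equation}

\section{Main Result}

\begin{theorem}[Theorem~4.1 in~\cite{MS}]\label{thm:main}
For every $n\ge0$ and every structure $\bB$ the following are equivalent.
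\begin{enumerate}
\item $\Pol(\bB)$ contains an elevator chain of length $n+1$ and, for all
$k,\ell\ge1$, a $k$-absorptive operation of arity $\ell k$.
\item $\Csp(\bB)$ is closed under $(n+1)$-foldings, and $\bB$ has caterpillar
duality.
\item $\Csp(\bB)$ is solved by the canonical s$_n$lam program for $\bB$.
\item $\Csp(\bB)$ is solved by an s$_n$lam program.
\item The complement of $\Csp(\bB)$ is closed under $n$-fixed unfoldings, and
$\bB$ has caterpillar duality.
\item The structure $\bB$ has $n$-fixed unfolded caterpillar duality.
\item Each minor condition that fails in $\Pol(\bB)$ implies $\HM(n)$ in all
clones on finite sets.
\item $\Pol(\bB)$ satisfies all minor conditions that $\Pol(\bT_{n+2})$
satisfies.
\item $\Pol(\bT_{n+2})$ has a minion homomorphism to $\Pol(\bB)$.
\item $\bT_{n+2}$ pp-constructs $\bB$.
\item Some structure homomorphically equivalent to $\bB$ has among its
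polymorphisms an elevator chain of length $n+1$ and the operations of a
(distributive) lattice.
\end{enumerate}
\end{theorem}

In~\cite{MS} the chain in (11) has length $n$, which is a misprint; see
Remark~\ref{rem:length}. Our proof runs through the cycle
\[
(1)\Rightarrow(2)\Rightarrow(5)\Rightarrow(6)\Rightarrow(3)\Rightarrow(4)
\Rightarrow(10)\Rightarrow(11)\Rightarrow(1)
\]
and then attaches (7)--(9) to (10). From now on $\bB$ is fixed.

\section{Folding and Unfolding Caterpillars}

For a letter $x=(R,i,j)$ let $[x]=\{(t_i,t_j)\mid t\in R^{\bB}\}$. For a word
$w=x_1\cdots x_m$ let $[w]=[x_1]\cdots[x_m]$, where relations are composed from
left to right and the empty word gives the equality relation. The relation
$[w]$ is pp-definable in $\bB$, and $[w^{-1}]$ is its converse. We call $w$
\emph{satisfiable} if $[w]\ne\emptyset$, that is, if $\bC_w\to\bB$.

The first lemma and its idea are from~\cite[Lemma~5.1]{MS}.

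\begin{lemma}\label{lem:fold}
If $\Pol(\bB)$ contains an elevator chain of length $N$, then $\Csp(\bB)$ is
closed under $N$-foldings.
\end{lemma}
\begin{proof}
The word $w=p_0q_1p_1\cdots q_Np_N$ is satisfiable if the constraints
\[
(b_k,a_{k+1})\in[p_k]\quad(0\le k\le N),\qquad
(a_k,b_k)\in[q_k]\quad(1\le k\le N)
\]
have a solution. Suppose that $w_1,\dots,w_N$ are satisfiable. From $w_k$ we get
an assignment $h_k$ that meets all constraints other than the one for $q_k$,
together with $y,z\in B$ such that
\[
(h_k(a_k),y),\ (z,y),\ (z,h_k(b_k))\in[q_k].
\]
Let $h=e(h_1,\dots,h_N)$. Since $e$ preserves each $[p_k]$, the assignment $h$
meets the constraints of the first kind. Now apply $e_k$ to the pairs
$(h_i(a_k),h_i(b_k))$, $i\in[1,N]$, with the $k$-th pair replaced by the three
displayed ones. The result lies in $[q_k]$, and by~\eqref{eq:ele} it is
$(h(a_k),h(b_k))$.
\end{proof}

For $w=x_1\cdots x_m$ let $\Gamma_w$ be the undirected graph on
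$[0,m]\times B$ in which the letter $x_\ell$ contributes an edge between
$(\ell-1,b)$ and $(\ell,c)$ for each $(b,c)\in[x_\ell]$. We call
$\{\ell\}\times B$ the \emph{layer} $\ell$. Note that the edges of a hair form
a matching. Define
\[
\con{w}=\{(b,c)\mid (0,b)\text{ and }(m,c)\text{ are connected in }\Gamma_w\}.
\]
The next lemma shows that $\con w$ is exactly what can be gained by unfolding
$w$. Zigzagging walks of this kind are a familiar tool for symmetric Datalog,
see~\cite{Egri,BS}, and the use of a shortest run is taken
from~\cite[Lemma~7.1]{MS}.

\begin{lemma}\label{lem:saturate}
Let $w$ be a word.
\begin{itemize}
\item[(a)] Every unfolding $w'$ of $w$ satisfies
$[w]\subseteq[w']\subseteq\con{w'}=\con w$.
\item[(b)] There is an unfolding $w^*$ of $w$ with $[w^*]=\con w$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) It suffices to treat one step, replacing $q$ by $qq^{-1}q$. The inclusions
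are clear. The graph $\Gamma_{qq^{-1}q}$ consists of three copies of
$\Gamma_q$, the middle one mirrored. We claim that both graphs connect the same
pairs of vertices of their two outer layers. A walk in $\Gamma_{qq^{-1}q}$
projects to a walk in $\Gamma_q$. Conversely, a walk in $\Gamma_q$ with both
ends in the same outer layer can be placed in the first or the third copy, and
a walk from one outer layer to the other can be followed forth, back, and forth
through the three copies. This proves the claim. The rest of $\Gamma_w$ is
attached to $\Gamma_q$ only at the outer layers, so $\con{w'}=\con w$.

(b) Choose an unfolding $w^*=x_1\cdots x_m$ of $w$ for which $[w^*]$ is
inclusion-maximal. Let $(b,c)\in\con w=\con{w^*}$ and follow a path without
repeated vertices from $(0,b)$ to $(m,c)$ in $\Gamma_{w^*}$. Record $x_\ell$
for each move from layer $\ell-1$ up to layer $\ell$, and $x_\ell^{-1}$ for
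each move back down. The recorded word $v$ has $(b,c)\in[v]$. It suffices to
show that $v$ is an unfolding of $w^*$, because then $[v]=[w^*]$ by (a) and
maximality.

The layers visited form a walk from $0$ to $m$ in $[0,m]$, and this walk
determines $v$. It turns only on vertebrae, since crossing a hair and crossing
straight back would repeat a vertex. We show by induction on the length that
every walk with this property records an unfolding of $w^*$. A walk without
turns records $w^*$. Otherwise split the walk into maximal monotone runs. The
first and the last run go upwards. Each of these two is at least as long as its
neighbor, because the walk stays in $[0,m]$. So some inner run has minimal
length. Let it record $q^{-1}$. As it lies between two turns, $q$ begins and
ends with a vertebra. As its neighbors are at least as long, it is the middle
of a factor $qq^{-1}q$. Shortening this factor to $q$ gives a shorter walk with
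no new turns, and the induction hypothesis applies.
\end{proof}

\begin{definition}
A \emph{cut} of $w$ is a factorization $w=u_0x_1u_1\cdots x_ru_r$ into possibly
empty words $u_k$ and letters $x_k$, the \emph{cut letters}, such that
\[
\con{u_0}[x_1]\con{u_1}\cdots[x_r]\con{u_r}=\emptyset.
\]
\end{definition}

\begin{observation}\label{obs:cut}
Vertebrae $x_1,\dots,x_r$ of $w$ are the cut letters of a cut if and only if
all unfoldings of $w$ that fix them are unsatisfiable. This is
Lemma~\ref{lem:saturate} applied to each $u_k$.
\end{observation}

We obtain $(2)\Rightarrow(5)$ by cutting as late as possible.

\begin{lemma}\label{lem:cut}
If $\Csp(\bB)$ is closed under $(n+1)$-foldings, then every unsatisfiable
caterpillar $w$ has a cut with at most $n$ cut letters, all of which are
vertebrae.
\end{lemma}
\begin{proof}
Encode a cut by the $0$-$1$-sequence that marks its cut letters with $1$.
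Marking every letter gives a cut, as $w$ is unsatisfiable. Let
$u_0x_1u_1\cdots x_ru_r$ be the lexicographically least cut, and put
$v_k=u_{k-1}^*x_k$ for $k\in[1,r]$. By Lemma~\ref{lem:saturate},
\[
[v_k]=\con{u_{k-1}}[x_k]\qquad\text{and}\qquad
[v_k^*]=\con{v_k}=\con{u_{k-1}x_k}.
\]
In particular $v_1\cdots v_ru_r$ is unsatisfiable. Unmarking $x_k$ and marking
all later letters gives a smaller sequence, which is therefore not a cut. This
means that
$[v_1\cdots v_{k-1}]\con{u_{k-1}x_k}[u_kx_{k+1}\cdots x_ru_r]\ne\emptyset$.
Since unfolding only enlarges relations,
\begin{equation}\label{eq:sat}
v_1\cdots v_{k-1}\,v_k^*\,v_{k+1}\cdots v_ru_r
\quad\text{is satisfiable for each }k\in[1,r].
\end{equation}
If $x_k$ were a hair, then a path in $\Gamma_{u_{k-1}x_k}$ from the first layer
to the last could meet the last layer only at its end. This would give
$[v_k^*]=[v_k]$, contrary to~\eqref{eq:sat}. So each $x_k$ is a vertebra.

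For each $k$ fix a sequence $v_k=v_{k,0},v_{k,1},\dots,v_{k,m_k}=v_k^*$ in
which each word arises from the previous one by an unfolding step. Choose a
componentwise maximal tuple $(t_1,\dots,t_r)$ for which the caterpillar
\[
w'=v_{1,t_1}\cdots v_{r,t_r}u_r
\]
is unsatisfiable. By~\eqref{eq:sat} and Lemma~\ref{lem:saturate}(a) we have
$t_k<m_k$ for all $k$. By maximality, for each $k$ a single step inside
$v_{k,t_k}$ makes $w'$ satisfiable. These $r$ steps act on disjoint factors of
$w'$. If $r>n$, then $w'$ is thus an $(n+1)$-folding of satisfiable
caterpillars, a contradiction.
\end{proof}

\section{From Caterpillars to Datalog}

A cut yields a derivation whose IDBs are sets of reachable vertices. Such sets
are also used in~\cite[Lemma~7.3]{MS} and, for $n=0$, in~\cite{BS}.

\begin{lemma}\label{lem:datalog}
If $\bB$ has $n$-fixed unfolded caterpillar duality, then the canonical
s$_n$lam program for $\bB$ solves $\Csp(\bB)$.
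\end{lemma}
\begin{proof}
All rules are valid. So if $h\colon\bA\to\bB$ is a homomorphism, then every
derived fact $X^c(a)$ has $h(a)\in X$, and $G$ is not derived.

Let $\bA\not\to\bB$. By the duality and Observation~\ref{obs:cut}, some
caterpillar $w=x_1\cdots x_m$ with $\bC_w\to\bA$ has a cut with at most $n$ cut
letters. Let $X_\ell$ be the set of all $b$ such that $(\ell,b)$ can be reached
from layer $0$ of $\Gamma_w$ without moving down an edge of a cut letter. Then
$X_0=B$, and $X_m=\emptyset$ by the definition of a cut. Let $P_\ell$ be the
IDB $X_\ell^{c}$, where $c$ counts the cut letters among
$x_{\ell+1},\dots,x_m$. For $x_\ell=(R,i,j)$ the rule
\[
P_\ell(y_j)\dl P_{\ell-1}(y_i)\wedge R(y_1,\dots,y_k)
\]
is valid. If $x_\ell$ is a cut letter, the rule lowers $c$ by one. Otherwise it
keeps $c$, and its reverse is valid. In both cases it belongs to the program.
As $X_0=B$ and $X_m=\emptyset$, we may delete $P_0$ from the first rule and
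replace the head of the last rule by $G$. Applied along the image of $\bC_w$,
these $m$ rules derive $G$ on $\bA$.
\end{proof}

\section{From Datalog to Transitive Tournaments}

In this section we show $(4)\Rightarrow(10)$. To dispose of repeated variables
we use an easy special case of the sparse incomparability lemma~\cite{FV}.

\begin{lemma}\label{lem:inj}
If every injective structure that maps to $\bD$ also maps to $\bB$, then
$\bD\to\bB$.
\end{lemma}
\begin{proof}
Let $k\ge1$ bound the arities. Let $\bK$ have $k|B|^{|D|}$ elements, and let
each of its relations consist of all injective tuples. Then $\bD\times\bK$ is
injective and maps to $\bD$, so it has a homomorphism $g$ to $\bB$. Some $k$
distinct elements $z\in K$ give the same map $g(\cdot,z)\colon D\to B$, and
this map is a homomorphism.
\end{proof}

We describe an element by the IDBs that hold at it, as in the construction of
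duals in~\cite{ETT}. The truth value of an IDB of level $i$ is stored in the
subset $\{i,i+1\}$ of $T$. In effect this treats $\bT_{n+2}$ as a multisorted
Boolean structure of the kind studied in~\cite{BK}.

\begin{lemma}\label{lem:pp}
If an s$_n$lam program $\Pi$ solves $\Csp(\bB)$, then $\bT_{n+2}$ pp-constructs
$\bB$.
\end{lemma}
\begin{proof}
Remove equality atoms by identifying variables. Make each nullary IDB,
including $G$, unary by giving each of its atoms a new variable; it is then
derived everywhere or nowhere. Now every rule has the form
\begin{equation}\label{eq:rule}
Q(z)\dl P(y)\wedge\alpha,
\end{equation}
where $\alpha$ is an EDB atom and either conjunct may be missing. Let $I$ be
the set of IDBs. Put $\lambda(G)=0$, and for $P\neq G$ let
$\lambda(P)\in[0,n]$ be the largest $c$ for which there is a chain
$P<P_1<\dots<P_c$. Say that $P$ \emph{holds at} $d\in T^I$ if
$d_P>\lambda(P)$. Define $t\colon B\to T^I$ by
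\[
t(b)_P=\begin{cases}
\lambda(P)+1&\text{if $\Pi$ derives $P(b)$ on $\bB$,}\\
\lambda(P)&\text{otherwise.}
\end{cases}
\]
For $S\subseteq B^k$ let $S^\#\subseteq(T^I)^k$ be defined by all basic
conditions on the $k|I|$ coordinates that are true throughout $t(S)$. Then
$S^\#$ is pp-definable in $\bT_{n+2}$, we have $S^\#\subseteq(B^\#)^k$, and
$\emptyset^\#=\emptyset$. Let $\bD$ have the domain $B^\#$ and the relations
$(R^{\bB})^\#$. Up to isolated elements, $\bD$ is a pp-power of $\bT_{n+2}$,
and $t$ is a homomorphism $\bB\to\bD$. It remains to show $\bD\to\bB$.

We claim that each rule~\eqref{eq:rule} in which $\alpha$ repeats no variable
is true in $\bD$. If the relation of $\alpha$ is empty in $\bB$, then it is
empty in $\bD$ and we are done. Otherwise consider all assignments of the
variables of the rule in $\bB$ that satisfy $\alpha$, composed with $t$. Call
$y$ and $z$ \emph{linked} if they are the same variable or both occur in
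$\alpha$; in this case $Q\ne G$. The facts derived on $\bB$ are closed under
the rules of $\Pi$, so we find a basic condition that is true for all of these
assignments:
\begin{itemize}
\item If $P(y)$ is missing, then always $z_Q=\lambda(Q)+1$.
\item If $y$ and $z$ are not linked, then they vary independently. So either
always $z_Q=\lambda(Q)+1$, or always $y_P=\lambda(P)$.
\item If they are linked and $Q<P$, then $c=\lambda(Q)-\lambda(P)\ge1$ and
always $y_P+c\le z_Q$.
\item If they are linked and $P,Q$ are equivalent, then
$\lambda(P)=\lambda(Q)$ and $\Pi$ contains the reverse rule. So always
$y_P=z_Q$.
\end{itemize}
The condition found involves either only variables of $\alpha$, or a single
variable outside $\alpha$, which ranges over all of $t(B)$. It is therefore
among the conditions that define the relation of $\alpha$ in $\bD$ or the
domain of $\bD$. So it is true for all assignments in $\bD$ that satisfy
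$\alpha$. In each case it implies the rule, and the claim follows.

Since $\Pi$ does not derive $G$ on $\bB$, we have $d_G=0$ for all $d\in D$. Let
$\bA$ be injective and let $h\colon\bA\to\bD$ be a homomorphism. Rules in which
$\alpha$ repeats a variable never apply on $\bA$. By the claim, $P$ thus holds
at $h(a)$ whenever $\Pi$ derives $P(a)$ on $\bA$. Hence $G$ is not derived on
$\bA$, and $\bA\to\bB$. Lemma~\ref{lem:inj} gives $\bD\to\bB$.
\end{proof}

\section{Minor Conditions of Transitive Tournaments}

We need two known facts about $\Pol(\bT_{n+2})$. Both follow from the same way
of writing down a homomorphism to $\bT_{n+2}$.

\begin{lemma}\label{lem:count}
Let $S_0,\dots,S_n$ be sets of vertices of a digraph $\bH$, and put
$S_{n+1}=\emptyset$. Suppose that for every edge $(a,b)$ we have $b\in S_0$,
$a\notin S_n$, and $a\in S_i\Rightarrow b\in S_{i+1}$ for all $i<n$. Then
$a\mapsto\min\{i\mid a\notin S_i\}$ is a homomorphism $\bH\to\bT_{n+2}$.
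\end{lemma}
\begin{proof}
If $(a,b)$ is an edge and $a\mapsto j$, then $j\le n$ and $b$ lies in each of
$S_0,\dots,S_j$.
\end{proof}

The next statement is~\cite[Lemma~10.1]{MS}, and the digraph $\bH$ below comes
from there.

\begin{lemma}\label{lem:ele}
$\Pol(\bT_{n+2})$ contains an elevator chain of length $n+1$.
\end{lemma}
\begin{proof}
Let $\bH$ be the digraph on $T^{n+1}$ in which $(a,b)$ is an edge if $a_j\le n$
and $b_j\ge1$ for all $j$, and $a_j<b_j$ for all but at most one $j$. Let $S_i$
consist of the tuples that have at most $i$ entries in $[0,i]$. For an edge
$(a,b)$ we have $b\in S_0$ and $a\notin S_n$. Moreover, $b_j\le i+1$ implies
$a_j\le i$ with at most one exception, so $a\in S_i$ implies $b\in S_{i+1}$.
Lemma~\ref{lem:count} gives a homomorphism $e\colon\bH\to\bT_{n+2}$, which in
particular is a polymorphism of $\bT_{n+2}$.

Let $\mu(x,y,z)$ be $z$ if $x=y$, and $x$ otherwise. Put
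\[
e_k(\bar x\mid a,b,c)=e(x_1,\dots,x_{k-1},\mu(a,b,c),x_{k+1},\dots,x_{n+1}).
\]
Then~\eqref{eq:ele} holds. As $\mu$ returns one of its arguments, applying it
to three coordinates turns each edge of $(\bT_{n+2})^{n+3}$ into an edge of
$\bH$. So every $e_k$ is a polymorphism.
\end{proof}

For polymorphism clones the following is~\cite[Theorem~5.4]{Starke}. Chaining
binary operations as in the proof goes back to Hagemann and
Mitschke~\cite{HM}.

\begin{lemma}\label{lem:HM}
A minion $\mathcal M$ has a minion homomorphism to $\Pol(\bT_{n+2})$ if and
only if it does not satisfy $\HM(n)$.
\end{lemma}
\begin{proof}
Let $W_0$ consist of the functions $(x,y)\mapsto p(x)$ with unary
$p\in\mathcal M$. Let $W_{i+1}$ consist of the functions $p(x,x,y)$ with
ternary $p\in\mathcal M$ and $p(x,y,y)\in W_i$. Then $\mathcal M$ satisfies
$\HM(n)$ exactly if some member of $W_n$ does not depend on $x$.

For $\mathcal M=\Pol(\bT_{n+2})$ and $i\le n$, every $g\in W_i$ has
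$g(i+1,i)>i$. This is clear for $i=0$, and the induction step is
$p(i+2,i+2,i+1)>p(i+1,i,i)$. So each $g\in W_n$ has $g(n+1,n)>n=g(n,n)$. Hence
$\HM(n)$ fails in $\Pol(\bT_{n+2})$ and in every minion that maps to it.

Conversely, suppose that $\HM(n)$ fails in $\mathcal M$. For a $k$-ary
$f\in\mathcal M$ and $a\in T^k$, let $f_{a,i}(x,y)$ be the minor of $f$ with
$x$ at the positions $j$ where $a_j>i$ and with $y$ elsewhere. Put
$S_i=\{a\mid f_{a,i}\in W_i\}$. Let $(a,b)$ be an edge of $(\bT_{n+2})^k$. Then
$f_{b,0}=f(x,\dots,x)\in W_0$ and $f_{a,n}=f(y,\dots,y)\notin W_n$. Since
$a_j>i$ implies $b_j>i+1$, there is a ternary minor $p$ of $f$ with
$f_{a,i}=p(x,y,y)$ and $f_{b,i+1}=p(x,x,y)$. So $a\in S_i$ implies
$b\in S_{i+1}$. Lemma~\ref{lem:count} gives a $k$-ary polymorphism $\hat f$ of
$\bT_{n+2}$. Its value at $a$ depends only on $f_{a,0},\dots,f_{a,n}$, so
$f\mapsto\hat f$ preserves minors.
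\end{proof}

\section{Proof of the Main Result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:CDK} and Lemma~\ref{lem:fold} give $(1)\Rightarrow(2)$.
Lemma~\ref{lem:cut} and Observation~\ref{obs:cut} give $(2)\Rightarrow(5)$. For
$(5)\Rightarrow(6)$ take all unsatisfiable caterpillars as the obstruction set.
Next, $(6)\Rightarrow(3)$ is Lemma~\ref{lem:datalog}, $(3)\Rightarrow(4)$ is
immediate, and $(4)\Rightarrow(10)$ is Lemma~\ref{lem:pp}.

For $(10)\Rightarrow(11)$, note that the polymorphisms of $\bT_{n+2}$ act
coordinatewise as polymorphisms of each of its pp-powers. Apply this to $\min$,
$\max$, and the chain from Lemma~\ref{lem:ele}. The implication
$(11)\Rightarrow(1)$ follows from Theorem~\ref{thm:CDK}, because the
polymorphism clones of homomorphically equivalent structures satisfy the same
minor conditions. This closes the cycle.

Items (8), (9), and (10) are equivalent by Theorem~\ref{thm:BOP}. Assume (7).
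By Lemma~\ref{lem:HM}, a minor condition that holds in $\Pol(\bT_{n+2})$ does
not imply $\HM(n)$, so it holds in $\Pol(\bB)$. This is (8). Finally assume
(8), and let $\Sigma$ fail in $\Pol(\bB)$. Then $\Sigma$ fails in
$\Pol(\bT_{n+2})$. A clone that satisfies $\Sigma$ therefore has no minion
homomorphism to $\Pol(\bT_{n+2})$, and so it satisfies $\HM(n)$ by
Lemma~\ref{lem:HM}. This is (7).
\end{proof}

\begin{remark}\label{rem:length}
The length $n+1$ in (11) cannot be replaced by $n$. For $n\ge1$ the directed
path with $n+2$ edges is a caterpillar with $n$ vertebrae that does not map to
$\bT_{n+2}$. Unfolding any one vertebra gives an oriented path whose directed
subpaths have at most $n+1$ edges, and such a path maps to $\bT_{n+2}$. By
Lemma~\ref{lem:fold}, no structure homomorphically equivalent to $\bT_{n+2}$
has an elevator chain of length $n$, although $\bT_{n+2}$ satisfies (10).
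\end{remark}

\section{Conclusions}

The combinatorial core of the theorem of Meyer and Starke is
Lemma~\ref{lem:cut}: if the greedy cut of an unsatisfiable caterpillar has
$r\ge1$ letters, then one of its unfoldings violates closure under
$r$-foldings. The other implications are direct constructions. Since
Lemma~\ref{lem:HM} holds for all minions, the same proof shows that item (7)
may be stated for minions instead of clones on finite sets. This strengthening
is indicated without proof in~\cite[Section~9]{MS}.

\end{document}
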